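\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\stem}[1]{\mathord{\vbox{\offinterlineskip\halign{\hfil##\hfil\cr\vrule height 3pt width .4pt\cr$#1$\cr}}}}
\newcommand{\pst}{\stem{\scriptstyle\wedge}}
\newcommand{\st}{\stem{\circ}}
\newcommand{\bst}{\st^{\aleph_0}}
\newcommand{\ade}{\mbox{\Large$\sqcup$}}
\newcommand{\ada}{\mbox{\Large$\sqcap$}}
\newcommand{\rec}{\mathord{!}}
\newcommand{\corec}{\mathord{?}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.} }{\ $\Box$\medskip}

\title{A short proof that the basic recurrences have different logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Japaridze separated the parallel, countable branching and uncountable branching recurrences of computability logic by means of two ``production'' principles. We reprove his result in full, using fixed systems of copycat links and two explicit counterstrategies.
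\end{abstract}

\noindent {\em MSC}: primary: 03B47; secondary: 03B70; 68Q10.

\medskip

\noindent {\em Keywords}: Computability logic; Game semantics; Recurrence operators

\tableofcontents

\section{Introduction}

In {\em computability logic} (CoL), formulas denote games between a machine $\top$ and its environment $\bot$, and a {\em recurrence} turns a game into a reusable resource. The three basic recurrences are the {\em parallel} $\pst$, the {\em countable branching} $\bst$ and the {\em uncountable branching} $\st$. We write $\rec$ for any of them and $\corec$ for the dual $\neg\rec\neg$. Japaridze \cite{sep} showed that no two of them have the same logic over the connectives $\neg,\wedge,\vee$. His separating principles are {\bf short production} and {\bf long production}:
\begin{gather}
P\wedge\rec(P\to P\wedge P)\ \to\ \rec P, \label{short}\\
P\wedge\rec(P\to P\wedge P)\wedge\rec(P\vee P\to P)\ \to\ \rec P. \label{long}
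\end{gather}
They are instances of the more general formulas
\begin{gather}
P\wedge\rec(P\to P\wedge Q)\ \to\ \rec Q, \label{gshort}\\
P\wedge\rec(P\to P\wedge Q)\wedge\rec(R\vee Q\to R)\ \to\ \rec R. \label{glong}
\end{gather}
Below, {\bf valid} means uniformly valid: a single machine wins the formula whatever static games its letters stand for.

\begin{theorem}[Japaridze \cite{sep}]\label{main}
The status of {\rm(\ref{short})} and {\rm(\ref{long})} is given by Figure 1. Each entry ``valid'' also holds for the corresponding general form {\rm(\ref{gshort})} or {\rm(\ref{glong})}.
\end{theorem}

\begin{center}
\begin{tabular}{lccc}
 & $\rec=\pst$ & $\rec=\bst$ & $\rec=\st$\\[4pt]
short production & {\em valid} & {\em invalid} & {\em invalid}\\[2pt]
long production & {\em valid} & {\em valid} & {\em invalid}
\end{tabular}

\medskip
{\bf Figure 1}
\end{center}

More has since been learned about these logics. Japaridze simplified the definition of $\st$ \cite{face} and axiomatized its basic logic by the system {\bf CL15} \cite{taming}. Xu and Liu proved that this logic is properly contained in those of $\bst$ \cite{xl1} and $\pst$ \cite{xl2}. We know of no simplification of the proof of Theorem \ref{main}, however. The completeness of {\bf CL15} reduces the last column of Figure 1 to questions of unprovability, but its proof is a much longer development of the chain technique of \cite{sep}. None of these later theorems is used here.

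The first column of Figure 1 is easy, and Section \ref{spar} essentially follows \cite{sep}. We simplify the three remaining arguments as follows.

\begin{itemize}
\item To refute short production, \cite{sep} has the environment choose fresh constants, and then analyzes chains of literals and their activation times in five lemmas. Section \ref{sshort} keeps the instance and the outline of that counterstrategy, but lets the environment {\em repeat} the machine's choices along one path of a binary tree. No lemmas are then needed.
\item To validate long production for $\bst$, \cite{sep} passes one copy of $Q$ to each thread through a row of copies of $R\vee Q\to R$. The rows are rearranged after every replication, and one has to analyze the limit of this process. Section \ref{scount} keeps the idea of rows, but fixes all connections before the play starts.
\item To refute long production for $\st$, \cite{sep} extracts an enumeration game from the finished play, by counting chains of matched subgames. Section \ref{sunc} also uses an enumeration game and a cardinality argument, but the game is named in advance: $\top$ wins iff the set played by $\bot$ is recursively enumerable. This one game defeats all machines.
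\end{itemize}

We assume the basic notions of CoL as presented in the tutorial \cite{fin}: games, the parallel connectives, the choice quantifiers $\ada,\ade$, interpretations, and hard- and easy-play machines (HPMs and EPMs).

\section{Recurrences and copycat: a reminder}\label{sprelim}

We use the original definitions of the recurrences, as in \cite{sep}. The game $\pst A$ is $A\wedge A\wedge\cdots$, and its dual is the infinite disjunction.

A position of $\st A$ or $\bst A$ carries a finite binary tree of bit strings, called {\bf nodes}. At first the empty string is the only node. Player $\bot$ may {\bf split} a leaf $w$, which adds the nodes $w0$ and $w1$. Either player may make a move of $A$ {\bf at} a node $w$. By a {\bf thread} we mean any infinite bit string. A move at $w$ counts as made in every thread that extends $w$, and has to be legal in each of them. Thus every thread carries a run of $A$, and threads through the same current leaf have the same current position. A thread is {\bf essentially finite} if it has finitely many $1$s. Player $\top$ wins $\st A$ iff it wins in all threads, and wins $\bst A$ iff it wins in all essentially finite threads. In the dual games it is $\top$ who splits, and $\top$ needs to win in one thread, respectively one essentially finite thread.

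We write $\ov A$ for $\neg A$. The words ``won'' and ``lost'' always take $\top$'s point of view. The first player to move illegally loses, and a run is {\bf $\top$-legal} unless that player is $\top$. A run $\Gamma$ is a {\bf $\top$-delay} of a run $\Theta$ if each player makes the same sequence of moves in both and, whenever $\top$'s $n$th move follows $\bot$'s $k$th move in $\Theta$, it does so in $\Gamma$. It is part of the definition of a static game that $\top$-delays of $\top$-legal runs are $\top$-legal and $\top$-delays of won runs are won \cite[Definition 5.1]{fund}.

HPMs and EPMs give the same notion of validity \cite[Section 6]{fin}. Our winning strategies are EPMs, so $\bot$ moves only when granted permission, which has to happen infinitely often. Our counterstrategies face an HPM, and may make finitely many moves between any two of its steps. They play legally, so we may assume that the HPM does too.

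Suppose a play includes a copy $X$ of a static game $A$ and a copy $\ov X$ of $\ov A$. We say that $\top$ {\bf links} them if it plays copycat between them: each move of $\bot$ in either copy is eventually repeated by $\top$ in the other, the repetitions keep the order of the originals, and $\top$ makes no other moves in the two copies. The following fact is standard.

\begin{lemma}\label{copy}
Suppose $\top$ links $X$ and $\ov X$.

{\rm(a)} If $\ov X$ is lost, then $X$ is won.

{\rm(b)} A repetition is legal, provided the positions of both copies are legal just before it.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the run in $X$, and let $\Theta$ be the run in $\ov X$ with its labels reversed. Each player has the same sequence of moves in the two. The moves of $\top$ are originals in $\Theta$ and repetitions in $\Gamma$, and for $\bot$ it is the other way round. As repetitions come after their originals, $\Gamma$ is a $\top$-delay of $\Theta$. If $\ov X$ is lost, then $\Theta$ is a won run of $A$, and hence so is $\Gamma$.

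For (b), assume by symmetry that the repetition is made in $X$. Stop the play right after it and append all outstanding repetitions. Now $\Theta$ is a legal position followed only by moves of $\bot$, so it is $\top$-legal. Hence so is $\Gamma$, and the repetition was legal.
\end{proof}

\section{Both productions hold for parallel recurrence}\label{spar}

Let $\rec=\pst$. With $\to$ eliminated, (\ref{gshort}) and (\ref{glong}) become
\begin{gather}
\ov P\ \vee\ \corec\bigl(P\wedge(\ov P\vee\ov Q)\bigr)\ \vee\ \rec Q, \label{dshort}\\
\ov P\ \vee\ \corec\bigl(P\wedge(\ov P\vee\ov Q)\bigr)\ \vee\ \corec\bigl((R\vee Q)\wedge\ov R\bigr)\ \vee\ \rec R. \label{dlong}
\end{gather}
Following \cite{sep}, we call the disjuncts of these formulas and of their instances the {\bf recurrence-free component}, the (left and right) {\bf $\corec$-components} and the {\bf $\rec$-component}.

In either formula, name the recurrence-free component and the disjuncts of the first $\corec$-component as follows:
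\begin{equation}\label{supply}
\ov P_0,\qquad P_k\wedge(\ov P_{k+1}\vee\ov Q_k)\quad(k=0,1,2,\ldots).
\end{equation}
Link $P_k$ with $\ov P_k$ for every $k$. Then
\begin{equation}\label{lost}
\mbox{\em if all the games in {\rm(\ref{supply})} are lost, then every $\ov Q_k$ is lost.}
\end{equation}
This is an induction starting from $\ov P_0$: if $\ov P_k$ is lost, then $P_k$ is won, so both $\ov P_{k+1}$ and $\ov Q_k$ are lost.

In (\ref{dshort}), also link $\ov Q_k$ with the $k$th conjunct of $\rec Q$. If the first two components are lost, then $\rec Q$ is won by (\ref{lost}).

In (\ref{dlong}), write the $k$th disjunct of the right $\corec$-component as $(R\vee Q_k)\wedge\ov R_k$. Link $Q_k$ with $\ov Q_k$, and $\ov R_k$ with the $k$th conjunct of $\rec R$. If the first three components are lost, then every $Q_k$ is won by (\ref{lost}), so every $\ov R_k$ is lost, and $\rec R$ is won.

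\section{Short production fails for both branching recurrences}\label{sshort}

Let $\rec$ be $\st$ or $\bst$. As in \cite{sep}, take $A=\ade x\ada y\,p(x,y)$ with $p$ an elementary letter, so that $\ov A=\ada x\ade y\,\ov p(x,y)$. We show that any given HPM $\cal H$ loses the instance
\[
\ov A\ \vee\ \corec\bigl(A\wedge(\ov A\vee\ov A)\bigr)\ \vee\ \rec A
\]
of (\ref{short}) under some interpretation of $p$.

Arrange the natural numbers in a binary tree, with $2a+1$ and $2a+2$ the {\bf children} of $a$. After each step of $\cal H$, the environment makes all moves that the following rules call for and that it has not yet made.

\begin{description}
\item[Rule (i):] In the recurrence-free component, choose $1$ for $x$.
\item[Rule (ii):] At any leaf of the $\corec$-component where $\cal H$ has chosen $a$ for $x$ in $A$, choose the two children of $a$ for $x$ in the two copies of $\ov A$. The game at that leaf becomes
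\[\ada y\,p(a,y)\wedge\bigl(\ade y\,\ov p(2a+1,y)\vee\ade y\,\ov p(2a+2,y)\bigr).\]
\item[Rule (iii):] If $\cal H$ has chosen $m$ for $x$ in the still unsplit $\rec$-component, split it, and choose $1$ for $y$ at one leaf and $2$ at the other. Let $S$ consist of $m$ and its ancestors in the tree of numbers. As long as no $m$ has been chosen, $S$ is empty.
\item[Rule (iv):] At any leaf of the $\corec$-component where a disjunct has become $\ov p(b,c)$ with $b\in S$, choose the same $c$ for $y$ in the conjunct $\ada y\,p(a,y)$.
\end{description}

Rule (iv) is unambiguous because $S$, being a path, contains at most one child of $a$.

In the resulting play, $\cal H$ chooses at most one value for $y$ in the recurrence-free component. Pick $i\in\{1,2\}$ that it does not choose there. With the final value of $S$, interpret $p$ so that
\[p(a,c)\mbox{ is false}\quad\mbox{iff}\quad a\in S\mbox{ and }c=i.\]

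The recurrence-free component ends as $\ade y\,\ov p(1,y)$, or as $\ov p(1,c)$ with $c\neq i$, so it is lost. The $\rec$-component is lost as well: either $\cal H$ never chooses $m$, or one of the essentially finite threads $000\ldots$ and $100\ldots$ ends as the false $p(m,i)$.

Finally, take any thread of the $\corec$-component. To win its first conjunct, $\cal H$ must choose some $a$, and then Rule (ii) applies. To win the second conjunct, $\cal H$ must now reach a true $\ov p(b,c)$ with $b$ a child of $a$. This requires $b\in S$ and $c=i$. But then $a\in S$, and Rule (iv) turns the first conjunct into the false $p(a,i)$. So every thread is lost, and $\cal H$ loses the game under either reading of $\rec$.

\section{Long production holds for countable branching recurrence}\label{scount}

Let $\rec=\bst$. We construct a uniform solution of (\ref{dlong}). Let $s_k$ be the binary expansion of $k$, written with the least significant bit first and padded with infinitely many $0$s. Thus $s_0,s_1,\ldots$ lists the essentially finite threads. For all $k\geq0$ and all infinite bit strings $x$, name the subgames as follows:
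\[
\begin{array}{ll}
\ov P_0 & \mbox{the recurrence-free component;}\\[3pt]
P_k\wedge(\ov P_{k+1}\vee\ov Q_k) & \mbox{thread $1^k000\ldots$ of the left $\corec$-component;}\\[3pt]
(R^x_{k+1}\vee Q^x_k)\wedge\ov R{}^x_k\qquad & \mbox{thread $1^k0x$ of the right $\corec$-component;}\\[3pt]
R^x_0 & \mbox{thread $x$ of the $\rec$-component.}
\end{array}
\]
The strategy is to link, for every $k$,
\begin{equation}\label{links}
P_k\mbox{ with }\ov P_k,\qquad Q_k^{s_k}\mbox{ with }\ov Q_k,\qquad R^x_k\mbox{ with }\ov R{}^x_k\ \mbox{ for all }x.
\end{equation}

To see that these links win, suppose that the run is legal and the first three components are lost. The threads $1^k000\ldots$ are essentially finite, so by (\ref{lost}) every $\ov Q_k$ is lost. Fix $k$ and let $x=s_k$. For each $j$, the thread $1^j0x$ of the right $\corec$-component is essentially finite, and hence lost. So if $R^x_{j+1}$ or $Q^x_j$ is won, then $\ov R{}^x_j$ is lost and $R^x_j$ is won. Now $Q^x_k$ is won, being linked with $\ov Q_k$. Therefore $R^x_k,R^x_{k-1},\ldots,R^x_0$ are won in turn. As $k$ was arbitrary, the $\rec$-component is won.

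It remains to check that an EPM can maintain all the links (\ref{links}). It works in rounds $n=0,1,2,\ldots$, each consisting of three steps.

\begin{description}
\item[Step (i):] Split the leaf $1^n$ in both $\corec$-components. Then split leaves of the right $\corec$-component until, for each $k\leq n$, the subtree rooted at $1^k0$ is an exact copy of the current tree of the $\rec$-component. This is possible because the latter tree only grows.
\item[Step (ii):] For each $k\leq n$, make the outstanding repetitions for the links with subscript $k$, oldest first.
\item[Step (iii):] Grant permission.
\end{description}

In Step (ii), a repetition for a $P$-link or a $Q$-link is made at the current leaf of the target thread, or directly in $\ov P_0$. It reaches no other linked copy.

The $R$-links with subscript $k$ are served together. By Step (i), a move of $\bot$ that reaches some of the copies $R^x_k$ reaches exactly those for which $x$ extends $w$, where $w$ is a node of the $\rec$-component. (For a move at a node $1^j$ of the right $\corec$-component, $w$ is empty.) A single move at the node $1^k0w$ repeats it in exactly the corresponding copies $\ov R{}^x_k$. In the same way, a move of $\bot$ in the copies $\ov R{}^x_k$ with $x$ extending $w$ is repeated at $1^{k-1}0w$, or at the node $w$ of the $\rec$-component if $k=0$.

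Thus each round is finite and effective, and every required repetition is eventually made. As long as the play has been legal, Lemma \ref{copy}(b) shows that a repetition is legal in each linked copy that it reaches. Any unlinked copy that it reaches lies on the same current leaf as the target, and so has the same position. Hence $\top$ is never the first to move illegally, and (\ref{glong}) is valid.

\section{Long production fails for uncountable branching recurrence}\label{sunc}

Let $\rec=\st$. In the {\bf enumeration games} of \cite{sep}, the legal moves are the natural numbers, available to both players at all times, and the winner is determined by the two sets of numbers played. Such games are static. Let $E$ be the enumeration game that is won iff the set played by $\bot$ is recursively enumerable (r.e.). Then $\ov E$ is won iff the set played by $\top$ is not r.e. We show that no HPM $\cal H$ wins the following instance of (\ref{long}):
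\[
\ov E\ \vee\ \corec\bigl(E\wedge(\ov E\vee\ov E)\bigr)\ \vee\ \corec\bigl((E\vee E)\wedge\ov E\bigr)\ \vee\ \rec E.
\]
After each step of $\cal H$, the environment acts as follows.

\begin{description}
\item[Rule (i):] If $\cal H$ has just played $a$ in the first (resp.\ second) $\ov E$ at a node of the left $\corec$-component, play $2a$ (resp.\ $2a+1$) in $E$ at that node.
\item[Rule (ii):] If $\cal H$ has just played $a$ in $\ov E$ at a node of the right $\corec$-component, play $a$ in both copies of $E$ at that node.
\item[Rule (iii):] Split every leaf of the $\rec$-component, and at each new leaf $w$ play the number whose binary expansion is $1w$.
\end{description}

Run $\cal H$ on the valuation that sends every variable to $1$. Both players then follow algorithms, so the set $Z$ that $\cal H$ plays in the recurrence-free component is r.e. That component is therefore lost.

In a thread of the left $\corec$-component, let $X$ and $Y$ be the sets that $\cal H$ plays in the two copies of $\ov E$. The environment plays $\{2a: a\in X\}\cup\{2a+1: a\in Y\}$ in $E$. If this set is not r.e., then $E$ is lost. If it is r.e., then so are $X$ and $Y$, and $\ov E\vee\ov E$ is lost.

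In a thread of the right $\corec$-component, one and the same set decides all three subgames. If it is r.e., then $\ov E$ is lost, and otherwise $E\vee E$ is lost.

In the $\rec$-component, the environment plays different sets in different threads. There are uncountably many threads and only countably many r.e.\ sets, so some thread is lost. Thus $\cal H$ loses all four components, which completes the proof of Theorem \ref{main}.

Since $E$ does not depend on $\cal H$, we have shown directly that (\ref{long}) is not even multiformly valid for $\st$, a fact that otherwise follows by combining \cite{sep} with \cite{taming}. Also, like the argument in \cite{sep}, ours rules out noneffective uniform strategies: keep the same rules, and replace ``r.e.'' by ``r.e.\ in $Z$'' in the definition of $E$.

\end{document}
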